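\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\End{\operatorname{End}}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\rk{\operatorname{rk}}
\newcommand\F{\mathbf F}
\newcommand\m{\mathfrak m}

\title[Small MCM's over weakly F-split rings]{An elementary construction of small MCM's over three-dimensional weakly F-split rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D22, 13C14, 13A35}

\begin{document}

\begin{abstract}
We give a short proof of Schoutens' theorem that a three-dimensional complete weakly F-split ring has a small maximal Cohen-Macaulay module. It uses neither local cohomology nor Matlis duality, and it leaves the residue field unchanged. A supplement treats complete F-pure rings that are not F-finite.
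\end{abstract}
\maketitle

\section{Introduction}
A \emph{small MCM} over a Noetherian local ring is a nonzero finitely generated module whose depth is the dimension of the ring. Hochster conjectured that every complete local ring has one. A recent preprint \cite{OAI} gives a three-dimensional counterexample over $\mathbb C$ (see the survey \cite{Ang}). In positive characteristic, Schoutens \cite{SchFsplit} proved the conjecture for three-dimensional weakly F-split rings, and he later shortened the argument in \cite[\S2]{SchDiff}. The proof below needs only a free resolution and the Auslander-Buchsbaum formula, together with the Krull-Schmidt theorem if the residue field is imperfect.

Throughout, $(R,\m)$ is a three-dimensional complete Noetherian local ring of characteristic $p>0$. Outside \S\ref{s:big}, all modules are finitely generated.

\subsection{Duals over a Noether normalization}
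Fix a coefficient field $k$ and a system of parameters $x,y,z$ of $R$, so that $R$ is finite over $A:=k[[x,y,z]]$. A nonzero $R$-module is an MCM exactly when it is free over $A$, and it has dimension three exactly when its $A$-rank $\rk M$ is positive. The dual $M^*:=\Hom_A(M,A)$ of an $R$-module $M$ is an $R$-module of the same rank. So it is enough to find an $R$-module of positive rank whose dual is $A$-free.

For a module $M$ over any regular local ring $A$, put
$$
h(M)=h_A(M):=\text{the length of the largest finite length submodule of }\Ext^1_A(M,A).
$$
This number is additive on direct sums, and it decides the matter.

\begin{theorem}\label{T:free}
Let $M$ be a module over a three-dimensional regular local ring $A$. Then $M^*$ is free if and only if $h(M)=0$.
\end{theorem}

\subsection{F-split modules}
Let $q>1$ be a power of $p$. The \emph{Frobenius transform} $\F_*M=\F_{q*}M$ is the group $M$ with $r\in R$ acting as $r^q$. As in \cite{SchFsplit}, the ring $R$ is \emph{weakly F-split} if it is F-finite and, for some $q$, some three-dimensional module $Q$ is a direct summand of $\F_{q*}Q$.\footnote{The condition on the dimension is tacit in \cite{SchFsplit}, whose proof needs it. Without it, $Q=k$ would qualify over every F-finite ring.} If $R$ is F-finite and F-pure, then $Q=R$ will do. Write $\iota=\iota_q:=[k:k^q]$. One copy of $Q$ in $\F_*Q$ is not enough for our purposes when $\iota>1$, but more are available.

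\begin{proposition}\label{P:copies}
If $R$ is weakly F-split, then there are a power $q>1$ of $p$ and $R$-modules $Q$ and $M$, with $\rk Q>0$, such that $\F_{q*}Q\cong Q^{\iota_q}\oplus M$.
\end{proposition}

For perfect $k$ this merely repeats the definition. The two statements together yield Schoutens' theorem.

\begin{maintheorem}
A three-dimensional complete local ring of characteristic $p$ has a small MCM if it is weakly F-split, or if it is F-pure.
\end{maintheorem}

\subsection{Proof of the Main Theorem for F-finite rings}\label{s:main}
Under either hypothesis $R$ is weakly F-split, so we may take $\F_*Q\cong Q^\iota\oplus M$ as in Proposition~\ref{P:copies}. The Frobenius $a\mapsto a^q$ of $A$ is finite of degree $\iota q^3$ and has residue degree $\iota$. Hence
\begin{equation}\label{eq:scale}
\rk(\F_*Q)=\iota q^3\rk Q\qquad\text{and}\qquad h(\F_*Q)=\iota\, h(Q),
\end{equation}
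the second equality by Lemma~\ref{L:change} below. Subtracting the contribution of $Q^\iota$ gives
$$
\rk M=\iota(q^3-1)\rk Q>0\qquad\text{and}\qquad h(M)=0.
$$
By Theorem~\ref{T:free}, the $R$-module $M^*$ is nonzero and free over $A$. It is therefore a small MCM.\qed

\medskip
Theorem~\ref{T:free} and Lemma~\ref{L:change} are proved in \S\ref{s:dual}, and Proposition~\ref{P:copies} in \S\ref{s:copies}. This finishes the proof under the assumption of F-finiteness, which is in force in \cite{SchFsplit}. Since the F-pure case is stated there without mention of that assumption, we remove it in \S\ref{s:big}. An example follows in \S\ref{s:ex}.

The invariant $h$ and the subtraction in \S\ref{s:main} are due to Schoutens: by local duality, which we do not need, $h$ is his invariant and $M^*$ is his pseudo-canonical module $\mathbf K(M)$. Counts of this kind go back to the graded case of Hartshorne, Peskine-Szpiro and Hochster; see \cite[\S1]{ST} for an account, and \cite{ST,HY} for further developments.

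What changes here is the way the ingredients are obtained. In \cite{SchFsplit,SchDiff}, the criterion for an MCM comes from local cohomology sequences and an induction on hyperplane sections. We read it off from the Auslander-Bridger transpose \cite{AB}. The invariance of $h$ rests there on commuting Frobenius with local cohomology and with Matlis duality, the latter by a matrix calculation in \cite{SchFsplit} or by derived categories in \cite{SchDiff}. Over $A$, it is a single adjunction. Finally, both papers enlarge the residue field, after which a finitely generated MCM still has to be descended to $R$. Proposition~\ref{P:copies} avoids this step.

\section{The dual of a module over a regular ring}\label{s:dual}

\subsection{Proof of Theorem~\ref{T:free}}
Let $P_\bullet$ be a finite free resolution of $M$, and let $C$ be the cokernel of $P_0^*\to P_1^*$, that is, the transpose of $M$. There are exact sequences
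$$
0\to \Ext^1_A(M,A)\to C\to P_2^*\qquad\text{and}\qquad 0\to M^*\to P_0^*\to P_1^*\to C\to 0 .
$$
The free module $P_2^*$ has no nonzero submodule of finite length. So, by the first sequence, $h(M)=0$ if and only if $C$ has positive depth (or is zero). By the Auslander-Buchsbaum formula, this holds if and only if $C$ has projective dimension at most two. By the second sequence, that is equivalent to $M^*$ being free.\qed

\begin{lemma}\label{L:change}
Let $A\to B$ be a finite injective homomorphism of regular local rings, of residue degree $\iota$. Then $h_A(M)=\iota\, h_B(M)$ for every $B$-module $M$.
\end{lemma}
\begin{proof}
A $B$-module has the same depth over both rings, so it is $A$-free if and only if it is $B$-free. Thus $B$ is $A$-free, and $\Hom_A(B,A)$ is $B$-free, necessarily of rank one. By adjunction, $\Hom_A(-,A)\cong\Hom_B(-,B)$ on $B$-modules. Applying this to a $B$-free resolution of $M$, which is also an $A$-free resolution, we get $\Ext^1_A(M,A)\cong\Ext^1_B(M,B)$. The largest finite length submodule is the same over both rings, and its length over $A$ is $\iota$ times its length over $B$.
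\end{proof}

\section{The multiplicity of an F-split module}\label{s:copies}
In this section $R$ is F-finite. Since $R$ is complete, every indecomposable $R$-module has a local endomorphism ring, and the Krull-Schmidt theorem holds \cite[Chapter 1]{LW}. For $Q=R$, the next lemma follows from the familiar formula for the free rank of $\F_*R$ (see \cite{AE}), and our proof is modeled on that case.

\begin{lemma}\label{L:mult}
If an indecomposable module $Q$ is a direct summand of $\F_*Q$, then so is $Q^\iota$.
\end{lemma}
\begin{proof}
Let $J$ be the radical of the local ring $\Lambda:=\End_R(Q)$. The division ring $D:=\Lambda/J$ has finite dimension $d$ over $k$. Write $\F_*Q=Q^n\oplus N$ with $n\geq1$ maximal. Then every composition $Q\to N\to Q$ lies in $J$. Hence a map $f=(f_1,\dots,f_n,g)\colon Q\to Q^n\oplus N$ has a left inverse if and only if some $f_i$ is outside $J$. The maps without a left inverse therefore form a subspace $W$ of $\Hom_R(Q,\F_*Q)$, and
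$$
V:=\Hom_R(Q,\F_*Q)/W\cong D^n
$$
has dimension $nd$ over $k$.

Now let $u\in\Lambda$ act on the target, by $f\mapsto (\F_*u)\circ f$. If this composition has a left inverse, then so does $f$. Thus $W$ is preserved, and $V$ becomes a left $\Lambda$-module. For $c\in k$, the element $c^q\in\Lambda$ acts on $V$ as the original scalar $c$, so $V$ has dimension $nd$ over the subfield $k^q\subseteq\Lambda$. Being nonzero, $V$ maps onto the unique simple $\Lambda$-module $D$, whose dimension over $k^q$ is $\iota d$. Hence $n\geq\iota$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:copies}}
Let $Q$ be a module of positive rank which is a summand of $\F_{q*}Q$. Decompose it into indecomposables $Q_i$, and let $I$ be the nonempty finite set of indices with $\rk Q_i>0$. By Krull-Schmidt, each $Q_i$ with $i\in I$ is a summand of some $\F_{q*}Q_{\sigma(i)}$, and necessarily $\sigma(i)\in I$. The map $\sigma\colon I\to I$ has a periodic point, say $\sigma^e(i)=i$ with $e\geq 1$. Then $Q_i$ is a summand of $\F_{q^e*}Q_i$, and Lemma~\ref{L:mult} applies to $Q_i$ and $q^e$.\qed

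\section{F-pure rings that are not F-finite}\label{s:big}
Here $R$ is F-pure, hence reduced, and $k$ is arbitrary. We repeat the count of \S\ref{s:main} over $k^{1/p}$ and then descend the result. Put
$$
A':=k^{1/p}[[x,y,z]]\qquad\text{and}\qquad R':=A'\otimes_AR.
$$
The maps $A\to A'$ and $R\to R'$ are flat maps of complete local rings whose closed fiber is the field $k^{1/p}$. The extension $A'\subseteq A^{1/p}$ is finite of degree $p^3$ and has residue degree one. In particular, the natural map $R'\to R^{1/p}$ is finite. The first lemma is the usual test for splitting by means of the injective hull.

\begin{lemma}\label{L:split}
The map $R'\to R^{1/p}$ splits as a map of $R'$-modules.
\end{lemma}
\begin{proof}
Let $E$ be the injective hull of $k$ over $R$, with socle generator $u$. By flatness, $E':=R'\otimes_RE$ has a simple socle, generated by $1\otimes u$, and the submodule of $E'$ killed by $\m^t$ has the same length as $R'/\m^tR'$ for every $t$. So $E'$ is the injective hull of the residue field of $R'$. By F-purity, the map
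$$
E'\to R^{1/p}\otimes_{R'}E'=R^{1/p}\otimes_RE
$$
does not kill $1\otimes u$, so it is injective. Applying $\Hom_{R'}(-,E')$ shows that evaluation at $1$ maps $\Hom_{R'}(R^{1/p},R')$ onto $R'$.
\end{proof}

\begin{lemma}\label{L:colim}
The $A$-algebra $A^{1/p}$ is a filtered colimit of nonzero $A$-algebras that are finite and free as $A$-modules.
\end{lemma}
\begin{proof}
Popescu's theorem \cite{Pop} says that a regular homomorphism of Noetherian rings is a filtered colimit of smooth ones. Applied to $\mathbb F_p\to A$, it gives $A=\varinjlim S_i$ with each $S_i$ smooth over $\mathbb F_p$. Each $S_i^{1/p}$ is finite and faithfully flat over $S_i$ by Kunz's theorem \cite{Kunz}. So $B_i:=A\otimes_{S_i}S_i^{1/p}$ is nonzero, finite and free over $A$, and $\varinjlim B_i=A\otimes_AA^{1/p}=A^{1/p}$.
\end{proof}

\subsection{Proof of the Main Theorem for arbitrary F-pure rings}
By Lemma~\ref{L:split}, we have $R^{1/p}\cong R'\oplus M$ for a finitely generated $R'$-module $M$. Its rank over $A'$ is $n:=(p^3-1)\rk R>0$. Lemma~\ref{L:change}, transport of structure and flat base change give, in this order,
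$$
h_{A'}(R^{1/p})=h_{A^{1/p}}(R^{1/p})=h_A(R)=h_{A'}(R').
$$
Hence $h_{A'}(M)=0$, and $\Hom_{A'}(M,A')$ is $A'$-free of rank $n$ by Theorem~\ref{T:free}. The action of $R$ on this module is an $A$-algebra homomorphism
$$
R\to \Mat_n(A')\subseteq \Mat_n(A^{1/p}).
$$
As $R$ is finite over $A$, such a homomorphism amounts to finitely many matrices satisfying finitely many polynomial equations over $A$. By Lemma~\ref{L:colim}, these equations already have a solution in $\Mat_n(B)$ for some nonzero finite free $A$-algebra $B$. Then $B^n$ is a nonzero $R$-module that is finite and free over $A$, so it is a small MCM.\qed

\section{An example}\label{s:ex}
A well-known ring shows that all $\iota$ copies in Proposition~\ref{P:copies} have to be removed.

\begin{example}
Let $k$ be F-finite and let $q=p$. Let $Y$ be the base change to $k$ of an ordinary elliptic curve over $\mathbb F_p$, and put $X:=Y\times\mathbb P^1_k$. Let $L$ be the exterior tensor product of an ample line bundle on $Y$ with $\mathcal O(1)$, and let $R$ be the completion at the vertex of the section ring of $L$. Since $X$ is Frobenius split, $R$ is F-pure. By the K\"unneth formula, $H^1(X,L^t)$ is $k$ for $t=0$ and vanishes otherwise. Thus $H^2_\m(R)\cong k$, so $R$ is not Cohen-Macaulay, and $h(R)=1$ by local duality.

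Lemma~\ref{L:mult} gives $\F_*R\cong R^\iota\oplus M$, and $M^*$ is a small MCM. The complement $R^{\iota-1}\oplus M$ of a single copy of $R$ has $h=\iota-1$. By Theorem~\ref{T:free}, its dual is an MCM only when $k$ is perfect.
\end{example}

\end{document}
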